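# Crossing Probabilities and Liouville's Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kleban and Zagier proved that Cardy's crossing probability, together with its exponent $1/3$, is determined by duality and by the shape of its series expansion. We give a short proof that uses no modular forms. In the cross-ratio variable $\lambda$, duality makes a normalized derivative of the unknown function entire, and the shape of the expansion makes it grow like $|\lambda|^{1-3\alpha}$. Liouville's theorem then gives the exponent $\alpha$ and the formula at once. The same argument yields their characterizations of the SLE crossing probabilities and of the generalized Watts formula.

## 1. Introduction

The probability that a critical percolation cluster joins two opposite sides of a rectangle was found by Cardy [Ca1]. His formula was proved for site percolation on the triangular lattice by Smirnov [Sm]. Kleban and Zagier [KZ] discovered that it is forced by two formal properties: duality, and being a single "even conformal block."

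Their proof, also presented in [Ca2], is brief once the theory of modular forms is granted. It shows that the derivative of the unknown function is a form of weight 2, with character, on $SL_2(\mathbb Z)$. It identifies this form with a multiple of $\eta^4$, using either the valence formula or the dimension of the space of cusp forms of weight 12. It then returns to Cardy's formula through the $\eta$-product expansions of the cross-ratio. The later characterization theorems in [DK] and [St] also use modular forms, and we know of no proof of another kind.

In this paper we stay in the variable in which Cardy's formula is written. We need only Liouville's theorem and a few elementary properties of the complete elliptic integral, which we prove. The modular group, its fundamental domain, the function $\eta$ and the counting of zeros all drop out, and Cardy's formula need not be known in advance.

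The ingredients have precedents. Dividing out local exponents and applying Liouville's theorem is Riemann's approach to the hypergeometric function [R]. Expansions in the nome, which converge on the whole cut plane, are familiar in conformal field theory from the work of Zamolodchikov [Za]. The translation of modular invariance into crossing symmetry is used, for example, in [HMR].

Sections 2 and 3 recall the definitions and the facts about the elliptic integral. Section 4 proves the main theorem, Theorem 1 of [KZ]. Section 5, which is not needed for that proof, obtains Theorems 2 and 3 of [KZ] by the same method. Section 6 compares the arguments and records a second short proof of uniqueness.

## 2. Crossing Probabilities and Conformal Blocks

Throughout, powers and logarithms take their principal values, and
$$\Omega=\mathbb C\setminus[1,\infty),\qquad w=w(\lambda)=\lambda(1-\lambda),\qquad B(s)=\Gamma(s)^2/\Gamma(2s).$$
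The complete elliptic integral, normalized so that $K(0)=1$, is the holomorphic function
$$K(\lambda)=\frac1\pi\int_0^1\frac{(1-\lambda t)^{-1/2}}{\sqrt{t(1-t)}}\,dt={}_2F_1(\tfrac12,\tfrac12;1;\lambda)\qquad(\lambda\in\Omega).\tag{1}$$
By the Schwarz–Christoffel formula, the aspect ratio $r$ of a rectangle and the cross-ratio $\lambda$ of its corners are related by
$$r=r(\lambda)=K(1-\lambda)/K(\lambda).\tag{2}$$
This is a decreasing bijection from $(0,1)$ onto $(0,\infty)$, and $r(1-\lambda)=1/r(\lambda)$.

For $\alpha>0$ put
$$\Pi_h(r;\alpha)=\frac1{B(\alpha)}\int_0^\lambda w(t)^{\alpha-1}\,dt,\tag{3}$$
where the constant makes the right side equal to 1 at $\lambda=1$. *Cardy's function* is $\Pi_h(r;1/3)$. The values $\alpha=1-4/\kappa$ give the SLE crossing probabilities of [LSW].

Write $q=e^{-\pi r}$ (this is $\hat q$ in [KZ]). Following [KZ], a *conformal block of dimension* $\alpha\in\mathbb R$ is a function given for all $r>0$ by a convergent series
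$$\Pi(r)=\sum_{n=0}^\infty a_n\,q^{n+\alpha},\qquad a_0\ne0.\tag{4}$$
In particular, $\sum a_nq^n$ converges in the unit disk. The block is *even* if $a_n=0$ for all odd $n$.

## 3. Review of the Nome

As a function of $\lambda$, the quantity $q$ is Jacobi's nome. The properties we need are classical (see [BB]), and we include their proofs. Let
$$\lambda^*=\lambda/(\lambda-1).$$
Since $1-\lambda^*=1/(1-\lambda)$, this is an involution of $\Omega$, and $w(\lambda^*)=-w(\lambda)/(1-\lambda)^3$.

**Lemma 1.** *The function $K$ has no zeros in $\Omega$. The nome extends from $(0,1)$ to $\Omega$ in the form $q=we^{h}$, where $h$ is holomorphic in $\Omega$ and real on $(0,1)$. Moreover, in $\Omega$,*

(a) $q'/q=1/(wK^2)$;

(b) $K(\lambda^*)^2=(1-\lambda)K(\lambda)^2$ *and* $q(\lambda^*)=-q(\lambda)$;

(c) $|q|<1$.

*Proof.* The integrand in (1) has positive real part, so $K\neq0$.

(a) Both $K(\lambda)$ and $K(1-\lambda)$ solve the hypergeometric equation $(wy')'=y/4$. Hence $wK^2r'$, which is $w$ times their Wronskian, is constant on $(0,1)$. The constant is $-1/\pi$, because
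$$\pi K(1-\lambda)=\int_0^\infty\frac{du}{\sqrt{u(u+1)(u+\lambda)}}\sim\log\frac1\lambda\qquad(\lambda\to0^+).$$
So $h=-\pi r-\log w$ has derivative $(K^{-2}-w')/w$. This is holomorphic in $\Omega$, since $K(0)=w'(0)=1$. As $\Omega$ is simply connected, $h$ extends to $\Omega$, and (a) holds there.

(b) The substitution $t\mapsto1-t$ in (1) gives $K(\lambda^*)=(1-\lambda)^{1/2}K(\lambda)$. Also $d\lambda^*/w(\lambda^*)=(1-\lambda)\,d\lambda/w(\lambda)$. By (a), $dq/q$ is therefore invariant under $\lambda\mapsto\lambda^*$. So $q(\lambda^*)/q(\lambda)$ is constant, and its limit at $\lambda=0$ is $-1$.

(c) This is clear on $[0,1)$, and follows on $(-\infty,0)$ from (b). By conjugation it remains to treat $\operatorname{Im}\lambda>0$, where $q=e^{-\pi r}$ with $r$ given by (2). Let $\theta_0,\theta_1$ be the angles at $0$ and $1$ of the triangle with vertices $0,1,\lambda$. For $0\le t\le1$ we have
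$$-\theta_1\le\arg(1-\lambda t)\le0\le\arg\bigl(1-(1-\lambda)t\bigr)\le\theta_0.$$
By (1), $|\arg K(\lambda)|\le\theta_1/2$ and $|\arg K(1-\lambda)|\le\theta_0/2$. Thus $|\arg r|\le(\theta_0+\theta_1)/2<\pi/2$, so $\operatorname{Re}r>0$. ∎

## 4. The Characterization of Cardy's Function

We use Liouville's theorem in its usual extended form: a non-zero entire function that is $O(|\lambda|^s)$ at infinity is a polynomial of degree at most $s$.

**Theorem 1** (Kleban–Zagier). *Suppose that*

(i) *$\Pi$ is an even conformal block of dimension $\alpha>0$;*

(ii) *$\Pi(1/r)=1-\Pi(r)$ for all $r>0$.*

*Then $\alpha=1/3$ and $\Pi(r)=\Pi_h(r;1/3)$.*

*Proof.* For $0<\lambda<1$ put $F(\lambda)=\Pi(r(\lambda))$ and $G=w^{1-\alpha}F'$. By Lemma 1(a),
$$G=\frac{e^{\alpha h}}{K^2}\sum_{n=0}^\infty(n+\alpha)\,a_n\,q^n.\tag{5}$$
Since $|q|<1$, this formula extends $G$ holomorphically to $\Omega$, with $G(0)=\alpha a_0e^{\alpha h(0)}\ne0$.

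By (ii), $G(1-\lambda)=G(\lambda)$ on $(0,1)$, and hence on the connected set $\Omega\cap(1-\Omega)$. The sets $\Omega$ and $1-\Omega$ cover the plane. So $G$ is entire, and $G(1)=G(0)\ne0$.

Now replace $\lambda$ by $\lambda^*$ in (5) and use Lemma 1(b). The sum is unchanged, because the block is even. The factor $K^2$ is multiplied by $1-\lambda$, and $e^h=q/w$ is multiplied by $(1-\lambda)^3$. Therefore
$$|G(\lambda)|=|1-\lambda|^{1-3\alpha}\,|G(\lambda^*)|$$
in $\Omega$, and by continuity for all $\lambda\ne1$. As $\lambda\to\infty$ we have $\lambda^*\to1$, so
$$|G(\lambda)|\sim|G(1)|\,|\lambda|^{1-3\alpha}.\tag{6}$$

Since $1-3\alpha<1$, Liouville's theorem shows that $G$ is constant. Then (6) forces $\alpha=1/3$, so $F'$ is a multiple of $w^{-2/3}$. Finally $F(0^+)=0$ by (i) and $F(1^-)=1$ by (ii), which gives (3). ∎

The proof shows where the number $1/3$ comes from. Duality exchanges the points $0$ and $1$, and evenness exchanges $1$ and $\infty$. So $F$ has the same exponent $\alpha$ at all three points, and the three exponents must add up to 1. These are the three equal angles $\pi\alpha$ of the triangle in Carleson's form of Cardy's formula (see [Sm]).

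## 5. The Generalized Crossing Probabilities

For blocks that are not even, a growth condition on the coefficients takes the place of (6). By Lemma 1, any block of dimension $\alpha$ becomes, in the variable $\lambda$,
$$F(\lambda)=\lambda^\alpha H(\lambda),\qquad H=(1-\lambda)^\alpha e^{\alpha h}\sum a_nq^n,\tag{7}$$
where $H$ is holomorphic in $\Omega$ and $H(0)\ne0$. Estimates involving $\varepsilon$ below hold for every $\varepsilon>0$, as $\lambda\to\infty$ through non-real values.

**Lemma 2.** *If the $a_n$ have polynomial growth, then $F'=O(|\lambda|^{-1+\varepsilon})$ and $F''=O(|\lambda|^{-2+\varepsilon})$.*

*Proof.* Put $z=1/(1-\lambda)=1-\lambda^*$. By Lemma 1(b) and (2), $q(\lambda)=-q(1-z)=-e^{-\pi^2/L}$, where
$$L=\pi r(z)=\log(1-\lambda)-\log(1-z)-h(z).$$
The last two terms are holomorphic at $\lambda=\infty$. Hence $1-|q|\sim\pi^2/\log|\lambda|$, $q'=O(|\lambda|^{-1})$ and $q''=O(|\lambda|^{-2})$. The series (4) and its first two derivatives in $q$ are $O((1-|q|)^{-N})=O(\log^N|\lambda|)$ for some $N$. Now apply the chain rule. ∎

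The next lemma isolates the argument of Section 4.

**Lemma 3.** *Let $f=\lambda^\gamma H$, with $\gamma$ real and $H$ holomorphic in $\Omega$. Suppose that $f(\lambda)+f(1-\lambda)$ is constant on $(0,1)$ and that $f'=O(|\lambda|^{s+\varepsilon})$. Then $w^{1-\gamma}f'$ is a polynomial in $w$ with constant term $\gamma H(0)$. If it is non-zero, its degree is at most $1-\gamma+s/2$.*

*Proof.* The function $w^{1-\gamma}f'=(1-\lambda)^{1-\gamma}(\gamma H+\lambda H')$ is holomorphic in $\Omega$ and invariant under $\lambda\mapsto1-\lambda$, hence entire. It is $O(|\lambda|^{2-2\gamma+s+\varepsilon})$, so Liouville's theorem applies. A polynomial invariant under $\lambda\mapsto1-\lambda$ is a polynomial in $w$. ∎

**Theorem 2** (Kleban–Zagier). *Let $\Pi_1$ be a non-constant conformal block of dimension $\alpha\in\mathbb R$, with coefficients of polynomial growth, such that $\Pi_1(1/r)=1-\Pi_1(r)$. Then $0<\alpha\le1/2$ and $\Pi_1(r)=\Pi_h(r;\alpha)$.*

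*Proof.* The growth condition gives $\Pi_1(r)=O(r^{-N})$ as $r\to0$. By duality $\Pi_1(r)=O(r^N)$ as $r\to\infty$, so $\alpha\ge0$.

By Lemmas 2 and 3, $w^{1-\alpha}F'$ is a non-zero polynomial in $w$ of degree at most $\frac12-\alpha<1$. Hence $\alpha\le\frac12$, and the polynomial is the constant $\alpha H(0)$, so that $\alpha\ne0$. The values $F(0^+)=0$ and $F(1^-)=1$ give (3). ∎

**Theorem 3** (Kleban–Zagier). *Let $\Pi_1$ and $\alpha$ be as in Theorem 2. Let $\Pi_2\ne\Pi_1$ be a conformal block of dimension $\beta\ne0$, with coefficients of polynomial growth. Suppose that $\Pi_-=\Pi_1-\Pi_2$ satisfies $\Pi_-(1/r)=\Pi_-(r)$, and put $\gamma=\beta-\alpha$. Then:*

(a) *$0<\beta\le1$ and $\beta\ne\alpha$.*

(b) *We have*
$$\Pi_-(r)=\frac{2}{B(\alpha)B(\gamma)}\int_0^\lambda w(t)^{\alpha-1}\int_t^{1/2}w(u)^{\gamma-1}\,du\,dt.\tag{8}$$

(c) *If $\Pi_2$ and $\Pi_-$ are positive for all $r$, then $\beta>\alpha$ and*
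$$\Pi_2(r)=\frac{2}{B(\alpha)B(\gamma)}\int_0^\lambda w(t)^{\alpha-1}\int_0^tw(u)^{\gamma-1}\,du\,dt.\tag{9}$$

*Proof.* As in the preceding proof, the symmetry of $\Pi_-$ gives $\Pi_2(r)=O(r^N)$ as $r\to\infty$. So $\beta\ge0$, and hence $\beta>0$. Let $F_1,F_2,F_-$ be the three functions in the variable $\lambda$. All of them tend to 0 as $\lambda\to0^+$.

Following [KZ], consider
$$v=F_2'/F_1'=B(\alpha)\,w^{1-\alpha}F_2'.$$
By (7), $v=\lambda^\gamma H$ for some $H$ holomorphic in $\Omega$. Under $\lambda\mapsto1-\lambda$ the function $F_1'$ is invariant and $F_-'$ changes sign, so $v(\lambda)+v(1-\lambda)=2$. By Lemma 2, $v'=O(|\lambda|^{-2\alpha+\varepsilon})$. Also $v$ is not constant, since otherwise $v=1$ and $\Pi_2=\Pi_1$.

By Lemma 3, $w^{1-\gamma}v'$ is a non-zero polynomial in $w$ of degree at most $1-\beta<1$. Hence $\beta\le1$, and the polynomial is the constant $c=\gamma H(0)$, so that $\gamma\ne0$. This proves (a).

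To find $c$, let
$$I_s(\lambda)=\sum_{n=0}^\infty(-1)^n\binom{s-1}{n}\frac{\lambda^{n+s}}{n+s}$$
be the termwise primitive of $w^{s-1}$. Since $\gamma>-\frac12$ and $\gamma\ne0$, the expansion of $v=\lambda^\gamma H$ has no constant term. Therefore $v=cI_\gamma$. For $s>0$ the beta integral gives $I_s(\frac12)=B(s)/2$. Both sides are holomorphic for $\operatorname{Re}s>-\frac12$, $s\ne0$, so the identity holds at $s=\gamma$. From $v(\frac12)=1$ we get $c=2/B(\gamma)$.

Now $1-v(t)=c\int_t^{1/2}w(u)^{\gamma-1}du$, and integrating $F_-'=(1-v)F_1'$ gives (8).

In case (c) we have $0<\Pi_2<\Pi_1$. Letting $r\to\infty$ gives $\beta\ge\alpha$, so $\gamma>0$. Then $v(t)=c\int_0^tw(u)^{\gamma-1}du$, and integrating $F_2'=vF_1'$ gives (9). ∎

For $\alpha=1/3$ and $\beta=1$, equation (9) is Watts's formula [W]. In [KZ] the integrals (3), (8) and (9) are written both in the variable $\lambda$ and as integrals of $\eta$-quotients. Jacobi's product formulas (see [BB]) read, with $\tau=ir$,
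$$w=16\,\frac{(\eta(\tau/2)\eta(2\tau))^{24}}{\eta(\tau)^{48}},\qquad K=\frac{\eta(\tau)^{10}}{(\eta(\tau/2)\eta(2\tau))^{4}}.$$
The substitution $w^{s-1}d\lambda=-\pi w^sK^2\,dr$ then turns the first form into the second. It plays no part in the proofs.

We have excluded three degenerate cases that the statements in [KZ] do not mention, and in which the conclusions fail. The first two are $\Pi_1\equiv\frac12$ and $\Pi_2=\Pi_1$. The third is $\beta=0$, which arises on adding a non-zero constant to a solution $\Pi_2$ of dimension 1.

The third case arises in no other way. Indeed, if $\beta=0$, then $\Pi_2$ is non-constant, because $\Pi_1$ is not symmetric under $r\mapsto1/r$. Removing its constant term leaves a solution of positive integer dimension, and by (a) this dimension is 1. Thus every solution is accounted for.

## 6. Discussion

**a.** Lemma 1 is much weaker than the theorem that $\lambda$ uniformizes a modular curve. We never invert $r(\lambda)$ off the real interval, and we need neither the injectivity of $q$ nor a description of its image. The three applications of the valence formula in [KZ], on two different groups, are each replaced by a bound on the degree of a polynomial. The bounds $\frac12-\alpha$ and $1-\beta$ of Section 5 appear there as orders of vanishing at the second cusp of the theta group.

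**b.** Cardy's function satisfies (ii) by (3). It satisfies (i) by Ziff's result [Zi] that its $r$-derivative is a multiple of $q^{1/3}\prod_{n\ge1}(1-q^{2n})^4$. If this is granted, Theorem 1 reduces to the statement that *at most one function satisfies* (i) *and* (ii). That statement follows from the maximum principle, even without Lemma 1. The use of an element of order 3 in the following argument is taken from [KZ].

Let $P(\tau)=\sum a_ne^{\pi i(n+\alpha)\tau}$ for $\operatorname{Im}\tau>0$, and let $A=e^{\pi i\alpha}$. Then $P(\tau+1)=AP(\tau)$ and $P(-1/\tau)=1-P(\tau)$. The map $\tau\mapsto-1/(\tau+1)$ has order 3 and sends $P$ to $1-AP$, so
$$P=1-A+A^2-A^3P.$$
Letting $\tau\to i\infty$ gives $A=e^{\pm\pi i/3}$. Put $u(\tau)=P(\tau)$ for the upper sign and $u(\tau)=P(-\bar\tau)$ for the lower sign. In either case $u$ is harmonic, and
$$u(ir)=\Pi(r),\qquad u(\tau+1)=e^{\pi i/3}u(\tau),\qquad u(-1/\tau)=1-u(\tau).$$

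If $\tilde u$ comes from a second solution, then $|u-\tilde u|$ is subharmonic and invariant under $\tau\mapsto\tau+1$ and $\tau\mapsto-1/\tau$. It tends to 0 uniformly as $\operatorname{Im}\tau\to\infty$. Its maximum over $\operatorname{Im}\tau\ge\frac12$ is therefore attained at some $\tau_0$ with $|\operatorname{Re}\tau_0|\le\frac12$. If $\operatorname{Im}\tau_0=\frac12$, then $\operatorname{Im}(-1/\tau_0)\ge1$, so in every case the maximum is attained at an interior point. Hence $|u-\tilde u|$ is constant on this half-plane, and the constant is 0. The two solutions agree for $r\ge\frac12$, and by (ii) for all $r>0$.
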